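\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\seg}[1]{\|#1\|_{\mathrm{seg}}}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Minimax segmentation of the intensity of time events\\ with a convex penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an intensity bounded by an unknown constant $B$ from $n$ copies of a Poisson process. We use least squares with a data-driven convex penalty built on dyadic partitions. The estimator satisfies an oracle inequality with leading constant one and remainder of order $BL\log(e+nB/L)/n$, simultaneously over step functions with any number $L$ of pieces. This is the minimax rate for all $3\le L\le nB$. No grid, spacing condition or bound on the number of estimated jumps is needed. We show that the weighted total-variation estimator of Alaya, Ga\"iffas and Guilloux cannot improve on $\sqrt{\log n/n}$, already for three pieces. The new estimator also locates the change-points and, after a pruning step, recovers their number. In white noise, the same penalty is minimax for every $L\neq2$, and we prove that no convex penalty is minimax for $L=2$.
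\end{abstract}

\section{Introduction}

Many data sets are lists of event times or positions whose rate changes abruptly. In high-throughput sequencing, for instance, the reads along a chromosome form a point process, and jumps of its intensity signal changes in copy number \cite{SZ}. A natural model is
\begin{equation}\label{eq:model}
\lambda_0=\sum_{\ell=1}^{L_0}\beta_\ell\one_{(\tau_{\ell-1},\tau_\ell]},\qquad 0=\tau_0<\tau_1<\dots<\tau_{L_0}=1,
\end{equation}
where all the parameters, including $L_0$, are unknown.

Alaya, Ga\"iffas and Guilloux \cite{AGG} estimate $\lambda_0$ from $n$ copies of the process by least squares on $m$ bins, with a weighted total-variation (TV) penalty. Their fast oracle inequality \cite[Theorem 2]{AGG} has leading constant one. It assumes that the estimator has at most $L_{\max}$ jumps, and its remainder is of order $(L_{\max}\vee L_0)m\log m/n$. Binning costs $L_0/m$, so the best choice of $m$ gives the rate $\sqrt{\log n/n}$.

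TV penalization has since been analysed in depth in the signal plus white noise model \cite{DHL,LSRT,GLCS,OvdG,Cha}. Its squared error is of order $L_0/n$, up to logarithms, under a minimal length condition on the segments. Fan and Guan \cite{FG} proved that without such a condition a power of $n$ is lost, whatever the tuning. For counting processes, Rosenbaum, Beyersmann and Vogt \cite{RBV} obtain the rate $n^{-1+\xi}$, for any $\xi>0$, for a fixed piecewise constant hazard in a more general model. Haar thresholding and the Lasso with Bernstein weights \cite{RR,HRR} need no spacing. They pay a logarithm for each coefficient, which gives $L_0\log^2n/n$.

A single logarithm is known to be attainable by non-convex selection of a partition. See \cite{BM,Don,CG} for Gaussian models and \cite{Rey,WN,BB,Aka} for intensities and densities. These oracle inequalities have a leading constant larger than one, and some have extra logarithms or use the Hellinger loss. Exponential weights give the constant one in the Gaussian model \cite{RT}.

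This leaves the question of whether least squares with a convex penalty can reach the minimax rate for segmentation without a spacing condition. To our knowledge no such penalty was known, even in white noise. Our results are as follows.

First, we prove a sharp oracle inequality with the minimax remainder over the whole range $3\le L\le n\norm{\lambda_0}_\infty$ (Theorems~\ref{thm:tree}, \ref{thm:step} and \ref{thm:lower}). The only assumption is that $\lambda_0$ is bounded, and the bound need not be known. The penalty is not TV, and Theorem~\ref{thm:lower} shows that this change is necessary: the rate of \cite{AGG} is exact for their estimator.

Second, in white noise we determine the best rate that a convex penalty can achieve, for every number of pieces (Theorem~\ref{thm:gauss}). It is the minimax rate except when there is exactly one change-point.

Third, the same estimator locates a jump of size $\Delta$ within $1/(n\Delta^2)$, up to a logarithm. The precision in \cite{AGG} is the square root of this. We also need no assumption on the number of estimated jumps (Theorem~\ref{thm:cp}).

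The form of the penalty is not new. It is a latent group Lasso \cite{JOV} whose groups are the subtrees of the Haar basis. It belongs to the convex relaxations of Obozinski and Bach \cite{OB}, and is related to the penalties of \cite{MMP}. Its proximal map averages the pruning path of CART \cite{BFOS}, in the spirit of \cite{LT,CKT}. Counting dyadic trees to save a logarithm is an idea of \cite{BM}, and we control Poisson counts through their square roots as in \cite{BB}. Our contribution is the risk analysis of this relaxation, its calibration for Poisson data at all scales, and the lower bounds for convex methods.

Section~\ref{sec:model} defines the estimator. Sections~\ref{sec:oracle} and~\ref{sec:cp} state the results, and Section~\ref{sec:algo} explains the computation. The proofs are in Sections~\ref{sec:p1} to~\ref{sec:p3}, with three auxiliary statements proved in the Appendix.

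\section{Counting processes with a segmentation prior}\label{sec:model}

\subsection{Model and notation}

As in \cite{AGG}, we observe independent counting processes $N_1,\dots,N_n$ on $(0,1]$ with the deterministic compensator $\int_0^t\lambda_0$. By Watanabe's theorem they are Poisson processes \cite{Bre}. Hence $X=\sum_iN_i$ is a Poisson process with mean measure $\mu(J)=n\int_J\lambda_0$. We write $\bar N_n=X/n$ and assume throughout that
\[
0<B:=\norm{\lambda_0}_\infty<\infty .
\]
Model \eqref{eq:model} is assumed only in Theorem~\ref{thm:cp}. The norm $\norm\cdot$ is that of $L^2(0,1)$ for functions and the Euclidean norm for vectors. The set $\cS_L$ consists of the step functions with at most $L$ pieces, whose lengths are arbitrary. The letters $c,C$ denote positive numerical constants.

A dyadic interval is an interval $I=((k-1)2^{-j},k2^{-j}]\subset(0,1]$. Its length is $|I|$, its halves are $I^-$ and $I^+$, and its Haar function is $\psi_I=(\one_{I^-}-\one_{I^+})/\sqrt{|I|}$. A \emph{tree} is a finite, possibly empty, set $T$ of dyadic intervals such that every dyadic interval containing an element of $T$ belongs to $T$. Its cardinality is $|T|$. Unions and intersections of trees are trees.

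Halving all the intervals of $T$ produces a partition $\pi(T)$ of $(0,1]$ into $|T|+1$ cells. Let $\Lambda_T$ be the space of functions that are constant on these cells, and let $P_T$ be the orthogonal projection onto it. The functions $1$ and $\psi_I$, $I\in T$, form an orthonormal basis of $\Lambda_T$. The histogram on $\pi(T)$ is
\[
h_T=\sum_{J\in\pi(T)}\frac{X(J)}{n|J|}\one_J=\bar N_n((0,1])+\sum_{I\in T}y_I\psi_I,\qquad y_I=\int\psi_I\,d\bar N_n .
\]

\subsection{A procedure based on a convex relaxation of the number of breaks}

Given a tree $\bT$, define on $\Lambda_\bT$ the seminorm
\begin{equation}\label{eq:seg}
\seg\lambda=\min\Big\{\sum_{T\subset\bT}\sqrt{|T|}\,\norm{g_T}\ :\ \lambda=\sum_{T\subset\bT}g_T,\quad g_T\in\Lambda_T\Big\},
\end{equation}
where the sums run over trees. Constants are not penalized, since they correspond to $T=\emptyset$. TV decomposes a function into single steps. The seminorm \eqref{eq:seg} decomposes it into histograms, and charges each by its norm times the square root of its number of breaks.

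We choose the weight and the tree from the data. Fix $x>0$. Let $\hat B$ be the smallest $b\ge0$ such that
\begin{equation}\label{eq:Bhat}
\sum_{J\in\pi(T)}\Big(\sqrt{X(J)}-\sqrt{nb|J|}\Big)_+^2\le6(|T|+1)+2x\qquad\text{for every tree }T .
\end{equation}
It is finite almost surely, because a cell with at most one point contributes at most $1$, and only finitely many dyadic intervals contain two points. We shall see that $\hat B$ is a lower confidence bound for $B$.

Call a dyadic interval $I$ \emph{regular} if $0<X(I)\le4n\hat B|I|$. Let $\hat\bT$ be the set of $I$ such that all dyadic intervals containing $I$, including $I$, are regular. This is a tree, since regular intervals have length at least $1/(4n\hat B)$. The stopping rule, of Calder\'on--Zygmund type, prevents the fit from following small accidental clusters of points.

With the least-squares functional $R_n(\lambda)=\norm\lambda^2-2\int\lambda\,d\bar N_n$, and with $\bT=\hat\bT$ in \eqref{eq:seg}, the estimator is
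\begin{equation}\label{eq:est}
\hat\lambda=\argmin_{\lambda\in\Lambda_{\hat\bT}}\big\{R_n(\lambda)+2\hat w\seg\lambda\big\},\qquad \hat w^2=\frac{768\,\hat B}{n}.
\end{equation}
If $\hat\bT$ is empty we set $\hat\lambda=0$. Proposition~\ref{prop:prox} below shows that $\hat\lambda$ is an average of histograms, so it is nonnegative.

\section{Sharp oracle inequalities}\label{sec:oracle}

\begin{thm}\label{thm:tree}
With probability at least $1-e^{-x}$,
\[
\norm{\hat\lambda-\lambda_0}^2\le\inf_{S}\Big\{\norm{P_S\lambda_0-\lambda_0}^2+670\,\frac{B(3|S|+3+x)}{n}\Big\},
\]
where the infimum is over all trees. Moreover,
\[
\E\norm{\hat\lambda-\lambda_0}^2\le\inf_S\Big\{\norm{P_S\lambda_0-\lambda_0}^2+C\,\frac{B(|S|+1+x)}n\Big\}.
\]
\end{thm}

When $S$ gives the regular partition into $m=2^j$ bins, the approximation term is that of \cite[Theorem 2]{AGG}, and the remainder has lost the factor $(L_{\max}\vee L_0)\log m$. Trees adapted to the change-points give much more.

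\begin{thm}\label{thm:step}
With probability at least $1-e^{-x}$,
\begin{equation}\label{eq:main}
\norm{\hat\lambda-\lambda_0}^2\le\inf_{L\ge1}\ \inf_{f\in\cS_L}\Big\{\norm{f-\lambda_0}^2+\frac{CB}{n}\Big(L\log\Big(e+\frac{nB}L\Big)+x\Big)\Big\}.
\end{equation}
The same bound holds for $\E\norm{\hat\lambda-\lambda_0}^2$.
\end{thm}

The estimator also keeps the usual $n^{-2/3}$ rate for functions of bounded variation.

\begin{cor}\label{cor:bv}
If $\lambda_0$ has total variation $V$ and $x=1$, then $\E\norm{\hat\lambda-\lambda_0}^2\le C\{(BV/n)^{2/3}+B/n\}$.
\end{cor}

We now turn to lower bounds. Let $\cS_L(b)=\{f\in\cS_L:0\le f\le b\}$. For $m\ge1$, $t_j=j/m$ and weights $\omega_j\ge0$, let $\hat\lambda^{\rm TV}$ minimize
\begin{equation}\label{eq:tv}
R_n(\lambda)+2\sum_{j=1}^{m-1}\omega_j|\lambda(t_j+)-\lambda(t_j)|
\end{equation}
over the nonnegative functions that are constant on each $(t_{j-1},t_j]$. The estimator of \cite[Theorems 1 and 2]{AGG} has this form. In this normalization its weights satisfy
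\begin{equation}\label{eq:aggw}
\omega_j\ge2.83\sqrt{\bar N_n((t_j,1])\log m/n}.
\end{equation}

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(i)] If $3\le L\le nb$, every estimator $\tilde\lambda$ satisfies
\[
\sup_{\lambda_0\in\cS_L(b)}\E\norm{\tilde\lambda-\lambda_0}^2\ge c\,\frac{bL}{n}\log\Big(e+\frac{nb}L\Big).
\]
\item[(ii)] For $n$ larger than a numerical constant and for every $m$, the maximal risk of $\hat\lambda^{\rm TV}$ over $\cS_3(2)$ is at least $c\sqrt{\log n/n}$ if the weights satisfy \eqref{eq:aggw}. It is at least $c\,n^{-2/3}$ if the weights are deterministic.
\end{enumerate}
\end{thm}

Part (i) is a standard application of Fano's inequality. It shows that $\hat\lambda$, with $x=1$, is minimax up to a constant, adaptively in $L$ and $b$. Part (ii) is a counterpart of the bound of \cite{FG} for bounded intensities and position-dependent weights. Some restriction on the weights is needed there, since arbitrary data-driven weights can reproduce any selected histogram.

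For $L=1$, Theorem~\ref{thm:tree} gives the parametric rate. The case $L=2$ is special, and we settle it in the white noise model
\[
Y=\vartheta+\sigma\varepsilon\in\R^m,\qquad\varepsilon\sim N(0,I_m),\quad m\ge2 .
\]
Here the minimax risk over $\cS_L$, for the squared Euclidean loss, is of order $\sigma^2$ for $L=1$, of order $\sigma^2\log\log(16m)$ for $L=2$, and of order $\sigma^2L\log(em/L)$ for $3\le L\le m$ \cite{GHZ}.

Replace the dyadic intervals by the blocks obtained by repeatedly cutting $\{1,\dots,m\}$ into two parts whose sizes differ by at most one. Let $\bT$ consist of all blocks with at least two elements. Let $\psi_I$ be a unit vector supported on $I$, with sum zero and constant on each part. Then \eqref{eq:seg} is a deterministic seminorm on $\Lambda_\bT=\R^m$, and we set
\[
\hat\vartheta=\argmin_{v\in\R^m}\big\{\norm{Y-v}^2+2w\seg v\big\},\qquad w^2=48\sigma^2 .
\]

\begin{thm}\label{thm:gauss}
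\begin{enumerate}
\item[(i)] For every $\vartheta$ and $x>0$, with probability at least $1-e^{-x}$,
\[
\norm{\hat\vartheta-\vartheta}^2\le\min_{1\le L\le m}\ \min_{f\in\cS_L}\Big\{\norm{f-\vartheta}^2+C\sigma^2\big(1+\one_{\{L\ge2\}}L\log(em/L)+x\big)\Big\}.
\]
\item[(ii)] Every $1$-Lipschitz map $\Psi:\R^m\to\R^m$ satisfies
\[
\sup_{\vartheta\in\cS_2}\E\norm{\Psi(Y)-\vartheta}^2\ge\frac{\sigma^2\lfloor\log_2m\rfloor}{168}.
\]
\end{enumerate}
\end{thm}

Proximal maps are $1$-Lipschitz, so (ii) covers least squares with any deterministic closed convex penalty or constraint. Thus the best maximal risk of such a procedure is of order $\sigma^2L\log(em/L)$ for every $2\le L\le m$. The single estimator $\hat\vartheta$ attains it for all $L$ at once.

\section{Change-point detection}\label{sec:cp}

Assume \eqref{eq:model}, with distinct consecutive values. For $1\le\ell<L_0$ put
\[
\Delta_\ell=|\beta_{\ell+1}-\beta_\ell|,\qquad\delta_\ell=(\tau_\ell-\tau_{\ell-1})\wedge(\tau_{\ell+1}-\tau_\ell),
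\]
\[
\varepsilon_\ell=C_0\frac{B}{n\Delta_\ell^2}\Big(\log\Big(e+\frac{n\Delta_\ell^2}B\Big)+x\Big),
\]
where $C_0$ is a numerical constant ($C_0=10^6$ suffices).

One change-point may produce several nearby jumps of $\hat\lambda$. We merge them with a Haar filter, as in \cite{LSRT}, scanning the narrowest windows first, as in \cite{BCF}. A \emph{window} of scale $h$ is a union $W$ of three consecutive dyadic intervals $J_1,J_2,J_3$ of length $h$. Put
\[
\varphi_W=\frac{\one_{J_3}-\one_{J_1}}{\sqrt{2h}},\qquad\gamma(h)=6\log_2(1/h)+3+x .
\]
Call $W$ \emph{active} if $\inr{\varphi_W,\hat\lambda}^2>1000\,\hat B\gamma(h)/n$. There are finitely many active windows, since $\hat\lambda$ is bounded and vanishes when $\hat B=0$. Go through them by increasing scale, and keep each one that is disjoint from those already kept. Let $\hat\tau_1<\dots<\hat\tau_{\hat K}$ be the centres of the kept windows.

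\begin{thm}\label{thm:cp}
With probability at least $1-e^{-x}$, the following statements hold together.
\begin{enumerate}
\item[(i)] The function $\hat\lambda$ has at most $C(L_0\log(e+nB/L_0)+x)$ jumps.
\item[(ii)] For each $\ell$ such that $\varepsilon_\ell\le\delta_\ell$, it has a jump within distance $\varepsilon_\ell$ of $\tau_\ell$.
\item[(iii)] If $\varepsilon_\ell\le\delta_\ell$ for all $\ell$, then $\hat K=L_0-1$ and $|\hat\tau_\ell-\tau_\ell|\le\varepsilon_\ell$ for all $\ell$.
\end{enumerate}
\end{thm}

Part (i) proves a bound of the kind assumed in \cite[Theorem 2]{AGG}. Parts (ii) and (iii) correspond to Theorems 4 and 3 of that paper, which assume respectively that there are at least, and exactly, $L_0-1$ estimated jumps. In terms of the smallest jump $\Delta$ of $\lambda_0$, those theorems require a precision $\varepsilon_n\gg\sqrt{\log m/n}/\Delta$.

Moving $\tau_\ell$ by $r$ changes the law of $X$ by at most $nr\Delta_\ell^2/(\beta_\ell\wedge\beta_{\ell+1})$ in Kullback--Leibler divergence. By the usual two-point argument, $\varepsilon_\ell$ therefore has the optimal order at confidence $1-e^{-x}$ when both levels are of order $B$ and $x\ge2\log(e+n\Delta_\ell^2/B)$. For smaller $x$ it is optimal up to the logarithm, which non-convex methods remove in the Gaussian model \cite{VFLR}.

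\section{Algorithm}\label{sec:algo}

The number $\hat B$ can be found by bisection. Indeed, $b$ satisfies \eqref{eq:Bhat} if and only if $\Phi_b((0,1])\le2x$, where
\[
\Phi_b(I)=\max\Big\{\big(\sqrt{X(I)}-\sqrt{nb|I|}\big)_+^2-6,\ \Phi_b(I^-)+\Phi_b(I^+)\Big\}.
\]
The recursion stops as soon as $X(I)\le6$, since splitting is then useless.

In the Haar basis, the constant coefficient of $\hat\lambda$ is $\bar N_n((0,1])$. With $\bT=\hat\bT$ and $w=\hat w$, the other coefficients are
\begin{equation}\label{eq:prox}
\hat v=\argmin_{v\in\R^\bT}\Big\{\tfrac12\norm{y-v}^2+w\,\Omega(v)\Big\},\qquad\Omega(v)=\min\sum_{T\subset\bT}\sqrt{|T|}\,\norm{v^T}.
\end{equation}
The last minimum is over decompositions $v=\sum_Tv^T$ with $v^T$ supported on $T$. We write $v_A$ for the vector equal to $v$ on $A$ and to zero elsewhere.

Problem \eqref{eq:prox} has an explicit solution. Start from $T_0=\emptyset$. As long as $T_{k-1}\ne\bT$, choose a tree $T_k$ with $T_{k-1}\subsetneq T_k\subset\bT$ that maximizes the average of $y_I^2$ over $Q_k=T_k\setminus T_{k-1}$. Call this average $s_k$. Put
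\[
\alpha_I=(1-w/\sqrt{s_k})_+\quad(I\in Q_k),\qquad T(u)=\{I:\alpha_I>u\}\quad(0\le u<1),
\]
with $\alpha_I=0$ if $s_k=0$.

\begin{prop}\label{prop:prox}
For any tree $\bT$, $y\in\R^\bT$ and $w>0$, the solution of \eqref{eq:prox} is $\hat v_I=\alpha_Iy_I$. Each $T(u)$ is a tree, and for every tree $S\subset\bT$ and $0\le u<1$,
\begin{align}
\norm{(y-\hat v)_S}^2&\le w^2|S|,\label{eq:dual}\\
w^2|T(u)\setminus S|&\le(1-u)^2\norm{y_{T(u)\setminus S}}^2.\label{eq:gain}
\end{align}
\end{prop}

The proof is in Appendix~\ref{app:prox}. In particular $\hat\lambda=\int_0^1h_{T(u)}\,du$ when $\hat\bT\neq\emptyset$. The values $s_k$ form the nonincreasing isotonic regression of $(y_I^2)$ on the tree. They can be computed in $O(M\log M)$ operations \cite{PX}, where $M=|\hat\bT|\le8n\hat B$.

\section{Conclusion}

The spacing conditions and slow rates in the theory of TV segmentation come from that particular penalty. Another convex penalty, computable in nearly linear time, attains the minimax rate with leading constant one. In white noise, convexity has a cost only for signals with exactly one change-point. We do not claim that \eqref{eq:main} is optimal for $L=2$ in the Poisson model. Our constants are far from optimal, and we have not studied their calibration on data.

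\section{Proof of Theorems~\ref{thm:tree} and~\ref{thm:step}}\label{sec:p1}

We use two lemmas, proved in the Appendix. The first is deterministic and gives the leading constant one.

\begin{lem}\label{lem:det}
In the setting of Proposition~\ref{prop:prox}, write $y=\theta+\xi$. Let $T\subset\bT$ be a tree and let $q_0\ge0$. Suppose that for every tree $S$ with $T\subset S\subset\bT$,
\begin{equation}\label{eq:hyp}
\inr{y_A,\xi_A}\le2\sqrt q\,\norm{y_A}+q,\qquad\text{where }A=S\setminus T,\quad q=\frac{w^2|A|}{16}+q_0 .
\end{equation}
Then
\[
\sum_{I\in\bT\setminus T}\big[(\hat v_I-\theta_I)^2-\theta_I^2\big]\le12q_0 .
\]
If moreover $\theta$ vanishes outside $T$, then $w^2|T(0)\setminus T|\le\norm{y_{T(0)\setminus T}}^2\le26q_0$.
\end{lem}

The second controls the noise. Put
\[
H_J=\big(\sqrt{X(J)}-\sqrt{\mu(J)}\big)^2,\qquad\zeta=\sup_T\Big(\frac12\sum_{J\in\pi(T)}H_J-3(|T|+1)\Big)_+ .
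\]

\begin{lem}\label{lem:conc}
We have $\P[\zeta>t]\le e^{-t}$ for all $t>0$, and $\E\hat B^2\le CB^2$.
\end{lem}

Let $z=x\vee\zeta$, $B^*=B\vee\hat B$ and $\rho(T)=6(|T|+1)+2z$. For every tree $T$, the definitions give
\begin{equation}\label{eq:two}
\sum_{J\in\pi(T)}H_J\le\rho(T),\qquad\sum_{J\in\pi(T)}\big(\sqrt{X(J)}-\sqrt{n\hat B|J|}\big)_+^2\le\rho(T).
\end{equation}
The event $\cE=\{\zeta\le x\}$ has probability at least $1-e^{-x}$. On $\cE$ the value $b=B$ satisfies \eqref{eq:Bhat}, because $\mu(J)\le nB|J|$. Hence $\hat B\le B$, $B^*=B$ and $z=x$ on $\cE$.

\subsection{Proof of Theorem~\ref{thm:tree}}

Fix a tree $S$. We prove that, almost surely,
\begin{align}
\norm{\hat\lambda-\lambda_0}^2&\le\norm{P_S\lambda_0-\lambda_0}^2+335\,B^*\rho(S)/n,\label{eq:path}\\
\norm{P_S(\hat\lambda-\lambda_0)}^2&\le239\,B^*\rho(S)/n.\label{eq:proj}
\end{align}
Restricting \eqref{eq:path} to $\cE$ gives the first assertion. The second follows from Lemma~\ref{lem:conc} and the Cauchy--Schwarz inequality. Inequality \eqref{eq:proj} will be used for Theorem~\ref{thm:cp}. Put $T=S\cap\hat\bT$, $\theta_I=\inr{\psi_I,\lambda_0}$ and $\xi_I=y_I-\theta_I$.

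\medskip\noindent\emph{Step 1. The cost of the stopping rule.}
Let $\mathcal J$ be the set of cells of $\pi(T)$ that are not regular. Each $J\in\mathcal J$ satisfies
\[
X(J)\le4\big(\sqrt{X(J)}-\sqrt{n\hat B|J|}\big)_+^2 .
\]
By \eqref{eq:two} and Minkowski's inequality,
\[
\Big(\sum_{\mathcal J}\mu(J)\Big)^{1/2}\le\Big(\sum_{\mathcal J}X(J)\Big)^{1/2}+\Big(\sum_{\mathcal J}H_J\Big)^{1/2}\le3\sqrt{\rho(T)} .
\]
Therefore $\sum_{\mathcal J}\int_J\lambda_0^2\le9B\rho(T)/n$.

If $\hat\bT$ is empty, then $\mathcal J=\{(0,1]\}$ and $\hat\lambda=0$, so \eqref{eq:path} and \eqref{eq:proj} hold. Assume from now on that $\hat\bT\neq\emptyset$, so that $\hat w>0$. A cell of $\pi(T)$ that is not a cell of $\pi(S)$ lies in $S\setminus\hat\bT$, while its parent lies in $\hat\bT$. Such a cell is not regular. Hence
\begin{equation}\label{eq:s1}
\norm{(P_S-P_T)\lambda_0}^2\le\sum_{\mathcal J}\int_J\lambda_0^2\le9B\rho(T)/n .
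\end{equation}

\medskip\noindent\emph{Step 2. The error on $T$.}
If $S'\subset\hat\bT$ is a tree, each cell of $\pi(S')$ is either $(0,1]$, which is regular, or half of a regular interval. Thus
\begin{equation}\label{eq:bounded}
X(J)\le8n\hat B|J|\quad\text{for }J\in\pi(S'),\qquad\text{that is,}\quad0\le h_{S'}\le8\hat B .
\end{equation}
It follows that
\[
\norm{h_T-P_T\lambda_0}^2=\sum_{J\in\pi(T)}H_J\frac{(\sqrt{X(J)}+\sqrt{\mu(J)})^2}{n^2|J|}\le(\sqrt8+1)^2\frac{B^*\rho(T)}n .
\]
By \eqref{eq:dual}, $\norm{P_T\hat\lambda-h_T}^2\le\hat w^2|T|\le128\hat B\rho(T)/n$. Since $(\sqrt{128}+\sqrt8+1)^2<230$,
\begin{equation}\label{eq:s2}
\norm{P_T(\hat\lambda-\lambda_0)}^2\le230\,B^*\rho(T)/n .
\end{equation}
We have $(P_S-P_T)\hat\lambda=0$ and $\rho(T)\le\rho(S)$, so \eqref{eq:s1} and \eqref{eq:s2} give \eqref{eq:proj}.

\medskip\noindent\emph{Step 3. The error outside $T$.}
Let $S'$ be a tree with $T\subset S'\subset\hat\bT$, and let $A=S'\setminus T$. The function $g=h_{S'}-h_T=\sum_{I\in A}y_I\psi_I$ takes a constant value $g_J$ on each $J\in\pi(S')$. By \eqref{eq:bounded}, $|g_J|\le8\hat B$. Also $|X(J)-\mu(J)|\le2\sqrt{X(J)H_J}+H_J$. The Cauchy--Schwarz inequality, \eqref{eq:two} and \eqref{eq:bounded} now give
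\begin{align*}
\inr{y_A,\xi_A}&=\frac1n\sum_{J\in\pi(S')}g_J\big(X(J)-\mu(J)\big)\\
&\le\frac2n\Big(\rho(S')\sum_Jg_J^2X(J)\Big)^{1/2}+\frac{8\hat B\rho(S')}n\le2\sqrt q\,\norm{y_A}+q,
\end{align*}
where
\begin{equation}\label{eq:q0}
q=\frac{8\hat B\rho(S')}n=\frac{\hat w^2|A|}{16}+q_0,\qquad q_0=\frac{8\hat B\rho(T)}n .
\end{equation}
So \eqref{eq:hyp} holds for every tree $T\subset\hat\bT$, with this value of $q_0$. Note that $q$ involves $\hat B$ but not $B$. By Parseval's identity,
\[
\norm{\hat\lambda-\lambda_0}^2=\norm{P_T(\hat\lambda-\lambda_0)}^2+\norm{P_T\lambda_0-\lambda_0}^2+\sum_{I\in\hat\bT\setminus T}\big[(\hat v_I-\theta_I)^2-\theta_I^2\big].
\]
Apply \eqref{eq:s2} to the first term, \eqref{eq:s1} to the second and Lemma~\ref{lem:det} to the third. As $230+9+96=335$, we obtain \eqref{eq:path}. \qed

\subsection{Proof of Theorem~\ref{thm:step}}

For integers $L\ge1$ and $r\ge0$, cutting the sum at $j=\lceil\log_2L\rceil$ gives
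\begin{equation}\label{eq:count}
\sum_{0\le j<r}\min(2^j,L)\le2L+L(r-\log_2L)_+ .
\end{equation}
Let $f\in\cS_L$, and let $r\ge0$ be the smallest integer with $2^r\ge nB$. Let $S$ be the tree of dyadic intervals of length greater than $2^{-r}$ whose interior contains a break of $f$. By \eqref{eq:count}, $|S|\le CL\log(e+nB/L)$.

On a cell $J\in\pi(S)$ where $f$ is almost everywhere constant, $\int_J(P_S\lambda_0-\lambda_0)^2\le\int_J(f-\lambda_0)^2$. There are fewer than $L$ other cells. Each has length $2^{-r}$, so it contributes at most $B^22^{-r}\le B/n$. Thus
\[
\norm{P_S\lambda_0-\lambda_0}^2\le\norm{f-\lambda_0}^2+LB/n,
\]
and Theorem~\ref{thm:tree} concludes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:bv}}

Let $V(I)$ be the variation of $\lambda_0$ on the interior of $I$, and take $S=\{I:V(I)^2|I|>B/n\}$. This is a tree. It has at most $\min(2^j,V\sqrt{n/B}\,2^{-j/2})$ intervals of length $2^{-j}$, so $|S|\le C(1+(nV^2/B)^{1/3})$. Each cell of $\pi(S)$ contributes at most $B/n$ to $\norm{P_S\lambda_0-\lambda_0}^2$. Apply Theorem~\ref{thm:tree}. \qed

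\section{Proof of Theorems~\ref{thm:lower} and~\ref{thm:gauss}}\label{sec:p2}

\subsection{Proof of Theorem~\ref{thm:lower}}

(i) Let $k=\lfloor(L-1)/2\rfloor\in[L/4,L/2]$ and $R=nb/k\ge2$. Let $M$ be the smallest integer with $M\ge4$ and $M\log M\ge R$, so that $M\le CR/\log(e+R)$. Cut $(0,1]$ into $k$ equal blocks, and each block into $M$ cells of length $h=1/(kM)$. Choose one cell uniformly in each block, independently. Let $\lambda_0=b$ on the chosen cells and $\lambda_0=b/2$ elsewhere. Then $\lambda_0\in\cS_L(b)$, and the blocks form independent experiments.

In one block, each of the $M$ laws has Kullback--Leibler divergence $nbh(\log2-1/2)\le\frac15\log M$ from the law with constant intensity $b/2$. By Fano's inequality, any guess of the chosen cell is wrong with probability at least $1-1/5-\log2/\log M\ge3/10$. Two candidate intensities on the block are at squared distance $b^2h/2$. When the candidate nearest to $\tilde\lambda$ is wrong, the loss on the block is therefore at least $b^2h/8$. The Bayes risk is at least $3b^2/(80M)$, which proves (i).

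\medskip
(ii) Let $0<\omega\le1$ and $\delta=\omega/8$. Consider an interval $G=(a,a+3\delta)\subset(0,1)$ and the intensity $\lambda_0=1+\one_{(a+\delta,a+2\delta]}$. Suppose that
\begin{equation}\label{eq:large}
\omega_j\ge\omega\quad\text{for every }t_j\in G,
\end{equation}
and that $\norm{\hat\lambda^{\rm TV}-\lambda_0}^2<\delta/4$. Each third of $G$ then contains a point where $|\hat\lambda^{\rm TV}-\lambda_0|<1/2$. So $\{\hat\lambda^{\rm TV}>3/2\}$ has a connected component $J=(t_i,t_j]$ with both endpoints in $G$. Lowering $\hat\lambda^{\rm TV}$ slightly on $J$ cannot decrease \eqref{eq:tv}, whence
\[
\bar N_n(G)\ge\bar N_n(J)\ge\int_J\hat\lambda^{\rm TV}+\omega_i+\omega_j\ge2\omega .
\]
Since $\E\bar N_n(G)=\omega/2$, this has probability at most $1/4$. Consequently, if \eqref{eq:large} holds with probability at least $1/2$, the risk at $\lambda_0$ is at least $\omega/128$.

Assume \eqref{eq:aggw}, and take $a=0$ and $\omega=\frac12\sqrt{\log n/n}$. If $m\le n^{1/4}$ and $n$ is large, $G$ contains no grid point, so \eqref{eq:large} holds. If $m>n^{1/4}$, it holds on the event $\{\bar N_n((1/2,1])\ge1/4\}$, whose probability tends to one. This proves the first bound.

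For deterministic weights take $\omega=n^{-2/3}$ and $h=n^{-1/3}$. If \eqref{eq:large} holds for some $G$, we are done. Otherwise every open subinterval of $(0,1)$ of length $3\omega/8$ contains a grid point with $\omega_j<\omega$. For large $n$ we can then find at least $1/(4h)$ disjoint intervals $J=(t_i,t_j]$ with $h\le|J|\le2h$ and $\omega_i,\omega_j<\omega$.

Take $\lambda_0=1$. Raising $\hat\lambda^{\rm TV}$ slightly on such a $J$ cannot decrease \eqref{eq:tv}, so
\[
\int_J(\hat\lambda^{\rm TV}-1)\ge\bar N_n(J)-|J|-2\omega .
\]
The standard deviation of $\bar N_n(J)$ is at least $\sqrt{h/n}=\omega$. By the central limit theorem, the right-hand side exceeds $\omega$ with probability at least $c$. On this event $\int_J(\hat\lambda^{\rm TV}-1)^2\ge\omega^2/(2h)$. Summing over $J$ gives a risk of at least $c\,\omega^2/(8h^2)=c\,n^{-2/3}/8$. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

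(i) Let $y$, $\theta$ and $\xi$ be the Haar coefficients of $Y$, $\vartheta$ and $\sigma\varepsilon$, and let $\rho(S)=6(|S|+1)+2x$. For a block $J$ put $Z_J=(\sum_{i\in J}\varepsilon_i)^2/(4|J|)$, so that $\E e^{Z_J}=\sqrt2$. By the union bound \eqref{eq:union} below, with probability at least $1-e^{-x}$ we have $\norm{P_S\varepsilon}^2\le2\rho(S)$ for all trees $S$.

On this event $\inr{y_A,\xi_A}\le\sigma\sqrt{2\rho(S)}\,\norm{y_A}$ for $A\subset S$. So \eqref{eq:hyp} holds for every $T$, with $q=\sigma^2\rho(S)/2$ and $q_0=\sigma^2\rho(T)/2$. By \eqref{eq:dual},
\[
\norm{P_T(\hat\vartheta-\vartheta)}^2\le\big(w\sqrt{|T|}+\sigma\sqrt{2\rho(T)}\big)^2\le18\sigma^2\rho(T).
\]
Lemma~\ref{lem:det} then gives $\norm{\hat\vartheta-\vartheta}^2\le\norm{P_T\vartheta-\vartheta}^2+24\sigma^2\rho(T)$.

Given $f\in\cS_L$, let $T$ consist of the blocks on which $f$ is not constant. Then $f\in\Lambda_T$, and $T=\emptyset$ if $L=1$. In general, \eqref{eq:count} with $r=\lceil\log_2m\rceil$ gives $|T|\le L(3+\log_2(m/L))$.

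\medskip
(ii) For $0\le t\le m$ put $\vartheta^t=2\sigma\one_{\{1,\dots,t\}}$ and $e_t(\varepsilon)=\Psi(\vartheta^t+\sigma\varepsilon)-\vartheta^t$. For $t<s$ put
\[
u=u_{t,s}=\frac{\one_{\{t+1,\dots,s\}}}{\sqrt{s-t}},\qquad D=2\sigma\sqrt{s-t},
\]
so that $\vartheta^s-\vartheta^t=Du$. Let $Z=\inr{u,\varepsilon}$. The reflected noise $\varepsilon'=\varepsilon-2Zu$ is again standard Gaussian.

The two observations $\vartheta^s+\sigma\varepsilon'$ and $\vartheta^t+\sigma\varepsilon$ differ by $(D-2\sigma Z)u$. The event $\{1/2\le Z\le1\}$ has probability greater than $1/7$. On it $D-2\sigma Z\ge0$, and the Lipschitz property gives
\[
D+\inr{u,e_s(\varepsilon')}-\inr{u,e_t(\varepsilon)}\le D-2\sigma Z\le D-\sigma .
\]
Hence
\begin{equation}\label{eq:pair}
\E\inr{u_{t,s},e_t}^2+\E\inr{u_{t,s},e_s}^2\ge\sigma^2/14 .
\end{equation}
Sum \eqref{eq:pair} over the pairs such that $s-t=2^i\le m/2$ for some integer $i\ge0$. There are at least $\frac12(m+1)\lfloor\log_2m\rfloor$ of them.

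For fixed $t$, the vectors $u_{t,t+2^i}$ have Gram matrix $(2^{-|i-i'|/2})$, whose operator norm is less than $6$. The same holds for the vectors $u_{t-2^i,t}$, and the two families are orthogonal. The sum of the left-hand sides is therefore at most $6\sum_{t=0}^m\E\norm{e_t}^2$. Thus $\max_t\E\norm{e_t}^2\ge\sigma^2\lfloor\log_2m\rfloor/168$. \qed

\section{Proof of Theorem~\ref{thm:cp}}\label{sec:p3}

We work on $\cE$, where $\hat B\le B$ and $z=x$.

\subsection{The number of jumps}

We may assume that $\hat\bT\ne\emptyset$. Let $T$ consist of the intervals of $\hat\bT$ whose interior contains a change-point. They have length at least $1/(4nB)$, so $|T|\le CL_0\log(e+nB/L_0)$ by \eqref{eq:count}. The coefficients $\theta_I$ vanish on $\hat\bT\setminus T$. By \eqref{eq:q0} and Lemma~\ref{lem:det},
\[
|T(0)\setminus T|\le26q_0/\hat w^2\le\rho(T).
\]
Since $\hat\lambda\in\Lambda_{T(0)}$, this proves (i).

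If $L_0=1$, then $T=\emptyset$. The same lemma gives, for every window,
\[
\inr{\varphi_W,\hat\lambda}^2\le\norm{y_{T(0)}}^2\le26q_0=416\hat B(3+x)/n .
\]
No window is active, which proves (iii) in this case.

\subsection{Localization}

For a window $W$ of scale $h$, let $S$ be the tree of the dyadic intervals that strictly contain $J_1$ or $J_3$. Then $\varphi_W\in\Lambda_S$ and $|S|\le2\log_2(1/h)$, so $\rho(S)\le2\gamma(h)$. By \eqref{eq:proj},
\begin{equation}\label{eq:win}
\inr{\varphi_W,\hat\lambda-\lambda_0}^2\le478\,B\gamma(h)/n .
\end{equation}
Suppose that $\varepsilon_\ell\le\delta_\ell$, and let $h_\ell$ be the power of two in $(\varepsilon_\ell/12,\varepsilon_\ell/6]$. Then $1/h_\ell\le n\Delta_\ell^2/B$, so $\gamma(h_\ell)\le12(\log(e+n\Delta_\ell^2/B)+x)$. With $C_0=10^6$ this gives
\begin{equation}\label{eq:energy}
\Delta_\ell^2h_\ell/2>2900\,B\gamma(h_\ell)/n .
\end{equation}
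Let $W_\ell$ be the window of scale $h_\ell$ whose middle interval contains $\tau_\ell$. It lies within $2h_\ell$ of $\tau_\ell$, so $\inr{\varphi_{W_\ell},\lambda_0}^2=\Delta_\ell^2h_\ell/2$. As $(\sqrt{478}+\sqrt{1000})^2<2900$, inequalities \eqref{eq:win} and \eqref{eq:energy} show that $W_\ell$ is active. In particular $\hat\lambda$ is not constant on $W_\ell$, which proves (ii).

\subsection{Recovery of the number of change-points}

Let $L_0\ge2$, and suppose that $\varepsilon_\ell\le\delta_\ell$ for all $\ell$. The value $B$ is taken on a segment adjacent to some $\tau_\ell$, hence on an outer interval $J$ of $W_\ell$. This $J$ is a cell of $\pi(S)$ for the tree $S$ attached to $W_\ell$ above. By \eqref{eq:two},
\[
\sqrt{nBh_\ell}-\sqrt{n\hat Bh_\ell}\le\sqrt{H_J}+\big(\sqrt{X(J)}-\sqrt{n\hat Bh_\ell}\big)_+\le2\sqrt{2\gamma(h_\ell)} .
\]
Since $\Delta_\ell\le B$, \eqref{eq:energy} gives $nBh_\ell>5800\gamma(h_\ell)$. It follows that $\hat B\ge B/2$. By \eqref{eq:win}, every active window now has $\inr{\varphi_W,\lambda_0}\neq0$, so it contains a change-point.

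By the selection rule, each $W_\ell$ meets a kept window of scale at most $h_\ell$. That window lies within $5h_\ell<\delta_\ell$ of $\tau_\ell$, so it contains $\tau_\ell$ and no other change-point. The kept windows are disjoint and each contains a change-point. They are therefore in order-preserving bijection with the change-points, and $|\hat\tau_\ell-\tau_\ell|\le3h_\ell/2\le\varepsilon_\ell$. \qed

\appendix
\section{Proofs of the auxiliary results}

\subsection{Proof of Proposition~\ref{prop:prox}}\label{app:prox}

The average of $y_I^2$ over $Q_k\cup Q_{k+1}$ is at most $s_k$, so $s_{k+1}\le s_k$. Hence each $T(u)$ is one of the trees $T_k$. For a tree $S$, the set $T_{k-1}\cup(S\cap T_k)$ is a tree. The maximality of $s_k$ gives the first of the following inequalities, and the second follows by subtraction:
\[
\norm{y_{Q_k\cap S}}^2\le s_k|Q_k\cap S|,\qquad\norm{y_{Q_k\setminus S}}^2\ge s_k|Q_k\setminus S| .
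\]
Put $\hat v_I=\alpha_Iy_I$ and $p=y-\hat v$. On $Q_k$ we have $p=y\min(1,w/\sqrt{s_k})$, so the first inequality gives \eqref{eq:dual}. If $Q_k\subset T(u)$ then $w^2<(1-u)^2s_k$, so the second gives \eqref{eq:gain}.

It remains to check optimality. By \eqref{eq:dual}, $\inr{p,v}\le w\Omega(v)$ for every $v$. Let $K$ be the number of indices $k$ with $s_k>w^2$. Put $\eta_k=\sqrt{s_k}/w-1$ for $k\le K$, and $\eta_{K+1}=0$. Then
\[
\hat v=\sum_{k\le K}(\eta_k-\eta_{k+1})\,p_{T_k},\qquad\norm{p_{T_k}}^2=w^2|T_k|\quad(k\le K).
\]
The coefficients are nonnegative, so
\[
w\Omega(\hat v)\le\sum_{k\le K}(\eta_k-\eta_{k+1})w^2|T_k|=\inr{p,\hat v}.
\]
Thus $y-\hat v$ is a subgradient of $w\Omega$ at $\hat v$, and $\hat v$ solves \eqref{eq:prox}. \qed

\subsection{Proof of Lemma~\ref{lem:det}}

Put $A(u)=T(u)\setminus T$ and $a(u)=\norm{y_{A(u)}}$. Apply \eqref{eq:hyp} with $S=T\cup T(u)$. By \eqref{eq:gain}, $q\le(1-u)^2a(u)^2/16+q_0$, and therefore
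\begin{equation}\label{eq:level}
\inr{y_{A(u)},\xi_{A(u)}}\le\tfrac9{16}(1-u)a(u)^2+2\sqrt{q_0}\,a(u)+q_0 .
\end{equation}
For each $I$ we have the identity
\[
(\alpha_Iy_I-\theta_I)^2-\theta_I^2=\int_0^{\alpha_I}\big[-2(1-u)y_I^2+2y_I\xi_I\big]\,du .
\]
Summing over $I\in\bT\setminus T$ and using \eqref{eq:level} gives the upper bound
\[
\int_0^1\Big[-\tfrac78(1-u)a(u)^2+4\sqrt{q_0}\,a(u)+2q_0\Big]\,du .
\]
Both $1-u$ and $a(u)^2$ are nonincreasing. Chebyshev's integral inequality thus yields $\int_0^1(1-u)a^2\ge\frac12\int_0^1a^2$. The upper bound is then at most
\[
\max_{a\ge0}\Big(-\tfrac7{16}a^2+4\sqrt{q_0}\,a\Big)+2q_0=\tfrac{78}7q_0\le12q_0 .
\]
If $\theta$ vanishes outside $T$, the left-hand side of \eqref{eq:level} equals $a(u)^2$. At $u=0$ we get $\frac7{16}a(0)^2\le2\sqrt{q_0}\,a(0)+q_0$, whence $a(0)^2\le26q_0$. The remaining inequality is \eqref{eq:gain}. \qed

\subsection{Proof of Lemma~\ref{lem:conc}}

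Let $(Z_J)$ be random variables indexed by the dyadic intervals, independent over disjoint intervals, with $\E e^{Z_J}\le3$. The number of trees with $k$ elements is a Catalan number, so it is at most $4^k$. By Markov's inequality,
\begin{equation}\label{eq:union}
\P\Big[\exists T:\sum_{J\in\pi(T)}Z_J>3(|T|+1)+t\Big]\le e^{-t}\sum_{k\ge0}4^k(3e^{-3})^{k+1}\le e^{-t}.
\end{equation}

For a Poisson variable with mean $\mu>0$, Chernoff's bound for the upper or lower tail at level $k$ has exponent
\[
k\log(k/\mu)-k+\mu\ge(\sqrt k-\sqrt\mu)^2 .
\]
Hence $\P[H_J>t]\le2e^{-t}$, and $\E e^{H_J/2}\le1+\int_0^\infty e^{-t/2}dt=3$. Taking $Z_J=H_J/2$ in \eqref{eq:union} proves the first assertion.

For the second, let $R\ge e$ and $Z_J=(\log R)(X(J)-RnB|J|)_+$. Since $R-1\le R\log R$ and $\mu(J)\le nB|J|$,
\[
\E e^{Z_J}\le1+\exp\big((R-1)\mu(J)-(R\log R)\,nB|J|\big)\le2 .
\]
If $\hat B>RB$, then \eqref{eq:Bhat} fails for $b=RB$ and some tree $T$. Using $(\sqrt s-\sqrt t)_+^2\le(s-t)_+$, we obtain
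\[
\sum_{J\in\pi(T)}Z_J>6(|T|+1)\log R\ge3(|T|+1)+3\log R .
\]
By \eqref{eq:union}, $\P[\hat B>RB]\le R^{-3}$. Integrating gives $\E\hat B^2\le CB^2$. \qed

\end{document}
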